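# Stars, Regular Networks and a Third Optimal Topology for Local Search with Congestion

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Peer-to-peer systems and large organizations must locate destinations without a map, using nodes that process information at a finite rate. These two demands conflict. Hubs make searches short, but they are also the first nodes to saturate.

Guimerà, Díaz-Guilera, Vega-Redondo, Cabrales and Arenas turned this conflict into a design problem: find the network with given numbers of nodes and links that minimizes the stock of undelivered packets [1, 2]. Their simulated annealing produced only two kinds of optimum. Star-like networks won below a certain traffic and homogeneous networks above it, with an abrupt change between them.

Here we treat this problem analytically for large networks, optimizing over all topologies. We locate the end of the star-like phase exactly and prove that the change is abrupt. We also find the largest traffic that any network can carry. The two-topology picture turns out to be true for mean degree 6, 8 and 10, and false for every even mean degree from 300 on.

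Section 2 reviews earlier work, and Sect. 3 gives the model and the results. In Sect. 4 we compute the load of three families of networks. Sections 5 and 6 prove bounds for all networks, first for the range of the star and then beyond it.

## 2 Optimal networks for search and transport

The optimization reported in [1] was carried out on 32 nodes. The same conclusion was later reached for problem-solving organizations [3] and is reviewed in [4]. Donetti, Neri and Muñoz noticed that the homogeneous optima resemble expanders and Ramanujan graphs [5]. Approximate queueing models for this kind of search were developed in [6]. To our knowledge, both the location of the transition and the absence of other optima have so far rested on numerical search.

The closest rigorous work concerns a different objective. Johnson and Walters showed that stars and regular graphs can both be beaten in average effective resistance [7]. Their constructions use resistances on local trees, as ours do. Their problem has no queues and no knowledge of neighbours.

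We use Thomson's principle and the conductance recursion on trees [8]. Averaging over directed links to compare an irregular graph with a regular one is an idea of Alon, Hoory and Linial [9]. The use of a majorant with a double root in Sect. 6.3 is a standard device for moment problems [10].

## 3 The model and its phases

### 3.1 Description

We use the model of [1, 2]. A network is a connected simple graph with $S$ nodes and $mS$ links, where $m\ge3$ is a fixed integer. Node $j$ has degree $d_j$, and $i\sim j$ denotes adjacency.

Each node creates packets at rate $\rho=x/S$, with destinations uniform among the other nodes. A node hands a packet to its destination if that is a neighbour. Otherwise it sends the packet to a uniformly random neighbour.

Node $j$ handles packets at rate $u_j=\rho B_j/(S-1)$, where $B_j$ is its effective betweenness. (Counting a packet at its origin instead of at its final arrival leaves $B_j$ unchanged.) The load is

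$$\overline N=\sum_j\frac{u_j}{1-u_j}\tag{1}$$

if the network is *stable*, meaning that all $u_j<1$, and is infinite otherwise. The critical rate is $\rho_c=(S-1)/\max_jB_j$.

### 3.2 Optimal load

Let $\overline N_{\min}$ be the minimum of (1) over all networks, and put

$$\ell^*=\frac{x}{2m-2-x}.$$

**Theorem.** Fix $m$ and $x>0$, and let $S\to\infty$.

**(A)** If $x<m$, then $\overline N_{\min}\to x+mx/(m-x)$. Every optimal network has $m$ nodes of degree $S-o(S)$.

**(B)** If $x>m$, all stable networks have degrees bounded by a constant and load at least a positive constant times $S$. The constants depend only on $m$ and $x$.

**(C)** If $m<x<2m-2$ and $x\ge\frac59(2m-1)$, then $\overline N_{\min}/S\to\ell^*$. In every optimal network all but $o(S)$ nodes have degree $2m$. Moreover, for every $m$, the maximum of $S\rho_c$ over all networks tends to $2m-2$.

**(D)** If $m\ge150$ and $m<x\le1.0075(m-1)$, then $\limsup\overline N_{\min}/S\le\ell^*-0.0004$. In every optimal network the standard deviation of the degree eventually exceeds 1% of its mean.

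For $m=3,4,5$ we have $\frac59(2m-1)\le m$, so (A) and (C) leave no room for a third phase. In the range of (D), optimal networks are not homogeneous, and by (B) they are not star-like.

### 3.3 Packet flows

Let $\lambda=\rho/(S-1)$, and let $\Gamma_k$ consist of $k$ and its neighbours. Consider the packets addressed to $k$. Let $\phi_k(j)$ be the rate at which $j$ sends them by random steps along each of its links, so that $\phi_k=0$ on $\Gamma_k$. Let $h_k(j)$ be the rate at which $j$ delivers them, which vanishes unless $j\sim k$. Conservation of packets gives

$$d_j\phi_k(j)+h_k(j)=\lambda+\sum_{i\sim j}\phi_k(i)\quad(j\ne k),\qquad \sum_jh_k(j)=\rho .\tag{2}$$

Put $w_j=\sum_k\phi_k(j)$ and $\bar w=S^{-1}\sum_jw_j$. Then

$$u_j=d_jw_j+\sum_kh_k(j)=\rho+\sum_{i\sim j}w_i .\tag{3}$$

Write $\mathcal E(f,g)=\sum_{\{i,j\}}(f_i-f_j)(g_i-g_j)$, summed over links, and $\mathcal E(f)=\mathcal E(f,f)$. By (2), every function $f$ satisfies

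$$\mathcal E(\phi_k,f)=\lambda\sum_{i\ne k}f_i-\sum_jh_k(j)f_j .\tag{4}$$

Taking $f=\phi_k$ or $f=w$ and summing over $k$ gives

$$\sum_k\mathcal E(\phi_k)=\lambda S\bar w,\qquad \mathcal E(w)\le x^2/S .\tag{5}$$

For the second relation, the sum reads $\mathcal E(w)=\sum_{\{j,k\}}(h_k(j)-h_j(k))(w_k-w_j)$. Apply Cauchy–Schwarz with $\sum_{k,j}h_k(j)^2\le S\rho^2$.

The flow $w$ is almost constant. Whenever $\bar w=O(1)$, and so in every stable network,

$$\max_j|w_j-\bar w|=O(S^{-1/6}).\tag{6}$$

To see this, let $f=w-\bar w$. By (5), $f$ changes by at most $x/\sqrt S$ along a link. Equation (4) then gives $|f_k|\le\sqrt{S\mathcal E(\phi_k)}+x/\sqrt S$, so $\sum_kf_k^2=O(1)$. Suppose $|f_k|=\varepsilon$. A path from $k$ to a node where $f$ has the opposite sign contains at least $\varepsilon\sqrt S/(2x)$ nodes with $|f|\ge\varepsilon/2$. Hence $\varepsilon^3\sqrt S=O(1)$.

When degrees are bounded, (3) and (6) give $u_j=\bar wd_j+o(1)$ uniformly in $j$.

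## 4 Analytical results for three families of networks

### 4.1 Stars

Join $m$ centres to all other nodes, including each other. Place the remaining $m(m+1)/2$ links as a matching in the periphery. Then $\phi_k=0$ at the centres, and (2) gives $\phi_k\le\lambda/m$ elsewhere.

By (3), the centres have $u_j\le x/m$, the matched nodes have $u_j\le2\rho$, and all other nodes have $u_j=\rho$. For $x<m$, therefore,

$$\overline N\le x+\frac{mx}{m-x}+o(1).\tag{7}$$

### 4.2 Tree-like expanders

Let $H$ be a connected graph with mean degree $2m$ and minimum degree at least 3. Suppose that positive numbers $g_{jk}$ on its directed links satisfy

$$g_{jk}\le\sum_{i\sim j,\ i\ne k}\frac{g_{ij}}{1+g_{ij}} .\tag{8}$$

Put $G_k=\sum_{j\sim k}g_{jk}$. We construct networks with the maximum degree of $H$, the same limiting degree frequencies, and

$$\bar w\le\frac{x}{|H|}\sum_{k\in H}\frac1{G_k}+o(1).\tag{9}$$

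A random lift of $H$ replaces each node by a set of fixed size and each link by a uniform perfect matching. Amit and Linial proved that, for a connected base graph with more links than nodes, the edge expansion of a random lift exceeds a positive constant with probability tending to one [11]. The expected number of cycles of any fixed length is bounded.

To reach exactly $S$ nodes, insert fewer than $|H|$ extra nodes. For each, delete $m$ disjoint links and join it to their ends. The expansion stays bounded below, so by Cheeger's inequality the Laplacian has a spectral gap $\gamma>0$ independent of $S$.

For fixed $n$, all but $o(S)$ nodes $k$ have a ball of radius $n$ that is a tree lifted from $H$. For such $k$, send a unit flow outwards from $\Gamma_k$, starting with $g_{jk}/G_k$ at each neighbour $j$. At each node $j$, split the flow among the children $i$ in proportion to $g_{ij}/(1+g_{ij})$.

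By induction and (8), a unit flow in the branch of $j$ away from its parent $k'$ has energy at most $1/g_{jk'}$. The total energy is therefore at most $1/G_k$.

Every split involves at least two children, in proportions taken from a finite list. So the flow ends in a distribution $\nu$ with $\|\nu\|_2\to0$ as $n\to\infty$. It can be continued to the uniform distribution $\mu$ on the nodes other than $k$ by a flow of energy at most $\|\nu-\mu\|_2^2/\gamma$.

Thomson's principle now gives $\mathcal E(\phi_k)\le\rho^2(1/G_k+\varepsilon_n+o(1))$, where $\varepsilon_n\to0$. For the exceptional $k$, the gap alone gives $\mathcal E(\phi_k)=O(\rho^2)$. Substitution in (5) proves (9).

For $H=K_{2m+1}$ we can take $g_{jk}=2m-2$. Then $u_j\le x/(2m-2)+o(1)$, and for $x<2m-2$,

$$\overline N/S\le\ell^*+o(1).\tag{10}$$

### 4.3 A core and a periphery

Let $m\ge150$, and let $a$ be the integer nearest to $6m/5$. Then $t=a/m$ lies in $[1.1973,1.2027]$.

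Form $H$ from $K_{a,4a}$ by adding a circulant graph of even degree $h=10m-8a$ on the smaller side. Four fifths of the nodes have degree $a$ and form the periphery. The rest have degree $b=10m-4a$ and form the core. The mean degree is $2m$.

Take $g_{jk}=\kappa d_j$ with $\kappa=1-1.05/m$. Since $g/(1+g)\ge1-1/g$, condition (8) follows from

$$(1-\kappa)a\ge1+\frac a{\kappa b},\qquad(1-\kappa)b\ge1+\frac{4+h/b}\kappa .$$

The left sides exceed 1.25 and 5.4, while the right sides are below 1.24 and 5.2.

We have $G_k=\kappa ab$ in the periphery and $G_k=\kappa(4a^2+hb)=\kappa(10m-6a)^2$ in the core. Put $Y=x/(m-1)$, so that $x/(\kappa m)\le1.00034\,Y$. By (9), up to $o(1)$,

$$u_{\rm core}\le\frac x{\kappa m}\left[\frac{0.8}t+\frac{0.2(10-4t)}{(10-6t)^2}\right]\le0.8\,Y,$$

$$u_{\rm per}\le\frac x{\kappa m}\left[\frac{0.8}{10-4t}+\frac{0.2\,t}{(10-6t)^2}\right]\le0.1853\,Y .$$

Here both brackets are convex in $t$. Their endpoint values are below 0.7996 and 0.18521 respectively.

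The load per node is thus at most $F(Y)+o(1)$, where

$$F(Y)=0.2\,\frac{0.8Y}{1-0.8Y}+0.8\,\frac{0.1853Y}{1-0.1853Y}.$$

This function is convex, with $F(1)<0.982$ and $F(1.0075)<1.0146$. Hence $F(Y)\le2Y-1-0.0004$ on $[1,1.0075]$. Since $\ell^*=Y/(2-Y)\ge2Y-1$, the load bound in (D) follows.

## 5 Optimization over all networks: the range of the star

### 5.1 A bound on throughput

Heuristically, a node of degree $d$ recognizes a fraction $d/S$ of the destinations, so the throughput $x$ should not exceed $\sum_ju_jd_j/S$. We need a slightly stronger form of this. Put $E_k=\sum_{j\sim k}d_j$. For stable networks and any set $T$ of $o(S)$ nodes,

$$\sum_{k\notin T}w_kE_k\ge(x-o(1))S .\tag{11}$$

To prove it, let $n_k=S-1-d_k$, and omit the terms with $n_k=0$. At most $E_k$ links enter $\Gamma_k$, and together they carry the flow $\lambda n_k$.

Apply (4) with $f=\log\phi_k$ outside $\Gamma_k$ and $f=0$ on $\Gamma_k$. Links outside $\Gamma_k$ contribute nonnegative terms. Convexity of $t\log t$ on the entering links gives

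$$\sum_{i\notin\Gamma_k}\log\phi_k(i)\ge n_k\log\frac{\lambda n_k}{E_k}.$$

Now sum over $k$. The relation $i\notin\Gamma_k$ is symmetric, so by Jensen's inequality the left side sums to at most $\sum_in_i\log(w_i/n_i)$. With $z_k=w_kE_k/(\lambda Sn_k)$, we obtain

$$\sum_kn_k\log z_k\ge\sum_kn_k\log(n_k/S)\ge-(2m+1)S .$$

Use $\log z_k\le t_kz_k-1-\log t_k$, with $t_k=\varepsilon$ on $T$ and $t_k=1$ elsewhere. This gives $\sum_kt_kw_kE_k\ge(x-o(1))S$. By (3),

$$\sum_kw_kE_k=\sum_jd_j\sum_{k\sim j}w_k\le\sum_jd_ju_j\le2mS .\tag{12}$$

Letting $\varepsilon\to0$ proves (11).

### 5.2 Below the threshold

Let $x<m$ and $\overline N=O(1)$. Put $\xi_j=d_j/S$, $u_0=x/m$ and $T=\{j:u_j>S^{-1/4}\}$. Then $|T|=O(S^{1/4})$, so only $o(S)$ links lie inside $T$. This fact, together with (11) for the empty set and (12), gives

$$\sum_T\xi_j\le m+o(1),\qquad\sum_T\xi_ju_j\ge x-o(1).$$

For $0\le u<1$ and $0\le\xi\le1$,

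$$\frac u{1-u}\ge(1-\xi)u+\xi\left[\frac{u-u_0^2}{(1-u_0)^2}+(u-u_0)^2\right].$$

Sum this over $T$ and use $u_j\ge\rho$ elsewhere:

$$\overline N\ge x+\frac{mx}{m-x}+\sum_T\left[(1-\xi_j)u_j+\xi_j(u_j-u_0)^2\right]-o(1).$$

Together with (7), this gives the limit in (A).

In an optimal network the last sum tends to zero. Nodes with $u_j\ge u_0/2$ therefore have $\xi_j\to1$ and $u_j\to u_0$, and the other nodes of $T$ have total $\xi$-weight $o(1)$. The two constraints above force exactly $m$ nodes of the first kind. This proves (A).

### 5.3 Above the threshold

Suppose that a sequence of stable networks has $\bar w\to0$. We show that $x\le m$.

By (3) and (6), $\sum_ju_j=o(S)$. Hence $T=\{j:u_j>1/2\}$ has $o(S)$ nodes. Let $d_j'$ count the neighbours of $j$ outside $T$. Fix $\varepsilon>0$, and write the left side of (11) as

$$\sum_jd_j\sum_{k\sim j,\ k\notin T}w_k .$$

At most $2m/\varepsilon$ nodes have $d_j>\varepsilon S$. Each contributes at most $d_ju_j\le d_j'u_j+|T|$. For the other nodes, $d_jw_k\le u_j+\varepsilon S|w_k-w_j|$. Using (5), we get

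$$(x-o(1))S\le\sum_jd_j'u_j+2\varepsilon x\sqrt m\,S .$$

Each link contributes at most 1 to $\sum_jd_j'u_j$, whether it has zero, one or two ends in $T$. Thus $x\le m+2\varepsilon x\sqrt m$ for every $\varepsilon>0$, and $x\le m$.

For $x>m$, then, $\bar w$ is bounded away from zero over all large stable networks. Since $d_jw_j\le u_j<1$, (6) bounds the degrees. It also gives $\overline N\ge\sum_jd_jw_j\ge m\bar wS$. This proves (B).

## 6 Optimization beyond the star

From now on $x>m$ and the networks are stable, so their degrees are bounded.

### 6.1 Reduction to local conductances

Let $\eta=S^{-1/2}$. Consider a simple random walk that is killed at node $i$ with probability $\eta/(d_i+\eta)$. Let $\theta_{ij}$ be the probability that, starting from $i$, it is killed before visiting $j$. For $j\sim k$, define

$$c_{jk}=1+\sum_{i\sim j,\ i\ne k}\theta_{ij}\in[1,d_j],\qquad y_k=\sum_{j\sim k}(c_{jk}-1).$$

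The first step of the walk gives $(d_j+\eta)\theta_{jk}=\eta+\sum_{i\sim j,\,i\ne k}\theta_{ik}$. Also $\theta_{ik}\le\theta_{ij}+(1-\theta_{ij})\theta_{jk}$. Together these imply $\theta_{jk}\le1-1/c_{jk}+\eta$, and so

$$\sum_{k\sim j}(c_{jk}-1)\le(d_j-1)\sum_{k\sim j}\left(1-\frac1{c_{kj}}\right)+O(\eta).\tag{13}$$

Next let $f_i$ be the probability of being killed before visiting $\Gamma_k$, and put $g=1-f$. If $\mathcal L$ is the Laplacian, $(\mathcal L+\eta)g$ vanishes outside $\Gamma_k$. Its sum over $\Gamma_k$ is at most $y_k+O(\eta)$. That sum equals both $\eta\sum_ig_i$ and $\mathcal E(g)+\eta\sum_ig_i^2$.

Hence $\sum_if_i=S-O(\sqrt S)$ and $\mathcal E(f)\le y_k+O(\eta)$. By (4) and Cauchy–Schwarz,

$$\mathcal E(\phi_k)\ge\frac{\rho^2(1-o(1))}{y_k+O(\eta)} .$$

Pass to a subsequence along which $\bar w\to1/D$ and $\overline N/S\to\ell$, which we assume finite. Assume also that the empirical law of $(d_k;(d_j,c_{jk})_{j\sim k})$ converges. Write $\langle\cdot\rangle$ for averages in the limit law, and put $P=xD$. From (5), Fatou's lemma and $u_j\to d_j/D$, we have

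$$\left\langle\frac1y\right\rangle\le\frac1P,\qquad\left\langle\frac D{D-d}\right\rangle\le1+\ell,\qquad\langle d\rangle=2m .\tag{14}$$

In particular $y>0$ and all degrees are below $D$, almost surely. The first inequality can be rewritten as

$$\left\langle\frac{(P-y)^2}y\right\rangle\le\langle y\rangle-P .\tag{15}$$

### 6.2 The cost of returning

A packet that steps from a large node to a small one is likely to come straight back. To measure this loss, let $\bar c_k=1+y_k/d_k$ be the mean of $c_{jk}$ over $j\sim k$. Define the convex functions

$$s_a(c)=\frac{(c-a)_+^2}c\quad(a\ge3),\qquad s_a(c)=c-2a\quad(a\le2).$$

We claim that

$$\langle y\rangle\le\langle d(d-2)\rangle-\langle s_d(\bar c)\rangle .\tag{16}$$

Put $K_b=(b-1)^2/(b-2)=b+1/(b-2)$. Multiply (13) by $(d_j-1)/(d_j-2)$ when $d_j\ge3$, and by 1 otherwise. Summing over $j$ gives

$$\sum_ky_k\le\sum_j\sum_{k\sim j}(d_j-2-\tau_{jk})+o(S),$$

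where

$$\tau_{jk}=\frac{K_{d_j}}{c_{kj}}+\frac{c_{jk}-2}{d_j-2}-2\quad(d_j\ge3),\qquad\tau_{jk}=\frac{d_j-1}{c_{kj}}-1\quad(d_j\le2).$$

Take a link with $a=d_k\le b=d_j$. Write $c=c_{jk}\le b$, $c'=c_{kj}\le a$ and $\sigma=\tau_{jk}+\tau_{kj}$. By Jensen's inequality at each node, (16) follows once we show

$$\sigma\ge s_a(c)/a+s_b(c')/b .$$

The last term is zero when $b\ge3$. There are four cases.

*Case $b\le2$.* Here $\sigma\ge(b-1)/a+(a-1)/b-2\ge b/a+a/b-4$, which suffices.

*Case $a\le2<b$.* Using $c'\le a$,

$$\sigma-\left(\frac ca-2\right)\ge\frac{(b-c)(b-2-a)+1}{a(b-2)}+\frac{a-1}c .$$

Both terms are nonnegative unless $(a,b)=(2,3)$. In that case their sum is $((c-1)^2+1)/(2c)>0$.

*Case $a\ge3$, $c\le a$.* Put $e=a-2$ and $f=b-2$. Two applications of the arithmetic–geometric mean inequality give

$$\sigma\ge2\left(\frac{e+f}{\sqrt{ef}}-2\right)\left(1-\frac1{\sqrt{ef}}\right)\ge0 .$$

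*Case $a\ge3$, $c>a$.* Now $b\ge a+1$, and with the same $e$ and $f$,

$$\sigma-\frac{(c-a)^2}{ac}=\frac{(b-c)(f-a)+1}{af}+\frac1{ec}+(a-c')\left(\frac{K_b}{ac'}-\frac1e\right).$$

The first term is nonnegative, because $f<a$ forces $b=a+1$ and $b-c<1$. The second is at least $1/(eb)$. The third is at least $-(a-\sqrt{eK_b})_+^2/(ae)$. It is therefore enough that

$$(a-\sqrt{eK_b})_+^2\le a/b .$$

Since $K_b>b$, this holds whenever $a^2-eb\le2\sqrt{ae}$. Only the pairs $(4,5)$, $(3,5)$ and $(3,4)$ remain. For the first two, the displayed condition holds because $0.54<0.8$ and $0.48<0.6$. For $(3,4)$, the third term exceeds $-0.26$, while the first two sum to $(c-3)/6+1/c\ge1/3$. This proves (16).

### 6.3 The homogeneous phase

Assume the hypotheses of (C), and suppose that $\ell\le\ell^*$. We show that $\ell=\ell^*$ and that $d=2m$ almost surely.

Jensen's inequality in (14) gives $P\ge2m(2m-2)$. Consider

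$$\Pi(t)=t^2-(D+2)t+D(2m-x)=D(2m-2-x)-(D-t)(t-2).$$

It is positive at $2$ and at $D$, and $\Pi(2m)\le0$. Its roots therefore satisfy $2<\alpha\le2m\le\beta<D$, with $\alpha+\beta=D+2$ and $\alpha\beta=D(2m-x)$.

Put $p=\alpha-1$, $q=\beta-1$ and $r=\beta-\alpha$. The conditions $x\ge m$, $x\ge\frac59(2m-1)$ and $2m\le\beta$ become, respectively,

$$P\ge\alpha\beta,\qquad P\ge\tfrac54(pq+1),\qquad P\le\beta(\beta-2)=q^2-1 .\tag{17}$$

It follows that $r\ge2$ and $r>p/4$.

We have $\langle\Pi(d)\rangle=\langle d(d-2)\rangle-P$. By (14), $\langle\Pi(d)/(D-d)\rangle\le(2m-2-x)(\ell-\ell^*)$. Also

$$\Pi(t)=(D-\beta)\frac{\Pi(t)}{D-t}-W(t),\qquad W(t)=\frac{(t-\alpha)(t-\beta)^2}{D-t}.$$

Combining these facts with (15) and (16) yields

$$\left\langle\frac{(P-y)^2}y+s_d(\bar c)+W(d)\right\rangle\le(D-\beta)(2m-2-x)(\ell-\ell^*)\le0 .\tag{18}$$

Only nodes of degree below $\alpha$ can contribute negatively. We compensate them with the surplus of their large neighbours. Let

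$$\Phi(t)=\frac r\beta\,\frac{(t-\beta)_+^2}{D-t}.$$

This function is convex and nondecreasing for $t<D$, and $t\Phi(t)\le W(t)$ for $t\ge\alpha$. Counting each link from both ends and using $c_{jk}\le d_j$ gives $\langle d\,\Phi(d)\rangle\ge\langle d\,\Phi(\bar c)\rangle$. So $\langle Z\rangle\le0$, where for a node of degree $a$,

$$Z=\frac{(P-y)^2}y+s_a(\bar c)+a\Phi(\bar c)+W(a)-a\Phi(a).$$

Clearly $Z\ge0$ if $a\ge\alpha$. We now prove that $Z>0$ if $a<\alpha$, in which case $\Phi(a)=0$.

*Degrees 1 and 2.* Use $(P-y)^2/y\ge P-\frac54y$, $y<a(D-1)$ and $-W(a)\le(\alpha-a)(\beta-a)$. With $P\ge\alpha\beta$ and $D>6$, these give

$$Z\ge\left(1-\frac a4\right)D+\frac54a-a^2>0 .$$

*Degrees $3\le a<\alpha$.* Put $\delta=\alpha-a$, $z=\beta-a$ and $X=P-aq$. By (17), $X>\delta q$. Note that $P-y=X-a(\bar c-\beta)$ and $s_a(\beta)=z^2/\beta$.

If $\bar c\ge\beta$, then $s_a(\bar c)\ge z^2/\beta$, and Cauchy–Schwarz gives

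$$\frac{(P-y)^2}y+a\Phi(\bar c)\ge\frac{X^2}{a[\bar c-1+(D-\bar c)\beta/r]}>\frac{X^2r}{a(q^2-1)} .$$

The last step holds because the square bracket decreases in $\bar c$ and equals $(q^2-1)/r-1$ at $\bar c=\beta$.

If $\bar c=\beta-v$ with $v>0$, then $(P-y)^2/y\ge X^2/(aq)+2\delta v$ and $s_a(\bar c)\ge(z^2/\beta-v)_+$. Since $q<(q^2-1)/r$, both cases give

$$Z>\frac{X^2r}{a(q^2-1)}+\min(1,2\delta)\frac{z^2}\beta-\frac{\delta z^2}{\beta+\delta-2}.\tag{19}$$

For $\delta\le1/2$ the right side is positive, because $\beta\ge4$.

For $\delta>1/2$, put $\epsilon=\delta-1=p-a$ and $\epsilon'=\epsilon+1/q$. The last two terms of (19) sum to

$$-\frac{z^2q\epsilon'}{(q+\epsilon)(q+1)},$$

so we may assume $\epsilon'>0$. By (17), $X/q\ge(a+5\epsilon')/4$, and

$$\left(\frac{a+5\epsilon'}4\right)^2=\epsilon'(a+\epsilon')+\left(\frac{a-3\epsilon'}4\right)^2 .$$

It therefore suffices that $(a+\epsilon')\,r(q+\epsilon)\ge az^2$. Since $z^2-r(q+\epsilon)=\delta^2-r(a-2)$, this condition is

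$$\epsilon'r(q+\epsilon)\ge a\left[\delta^2-r(a-2)\right].$$

Recall that $r(a-2)\ge2$. If $\epsilon\le0$, the right side is negative. If $\epsilon>0$, it is less than $a\epsilon(\epsilon+2)$, whereas

$$r(q+\epsilon)=r(r+2\epsilon)+ra\ge\frac{(a+\epsilon)(a+9\epsilon)}{16}+2a\ge a(\epsilon+2).$$

Thus $Z>0$ for every $a<\alpha$, and such nodes have frequency zero.

All terms on the left of (18) are now nonnegative, so they vanish and $\ell=\ell^*$. In particular $y=P$, $s_d(\bar c)=0$ and $d\in\{\alpha,\beta\}$. Degree $\alpha$ is impossible, since it would give $\bar c=1+P/\alpha>\alpha$ and hence $s_\alpha(\bar c)>0$. Therefore $d=\beta=2m$. With (10), this proves the first two assertions of (C).

For the critical rate, the networks of Sect. 4.2 are stable at every $x<2m-2$. Suppose that arbitrarily large networks were stable at some $x_1>2m-2$. At $x$ just below $2m-2$, their load per node would be at most $x/(x_1-x)<\ell^*$. This contradicts what we have just proved, and (C) is complete.

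### 6.4 The intermediate phase

In the range of (D), Sect. 4.3 shows that any limit of optimal networks has $\ell\le\ell^*-0.0004$, where $\ell^*<1.0152$. Jensen's inequality in (14) gives

$$P\ge2m(2m-2)\left(1+\frac{\ell^*-\ell}{\ell(1+\ell^*)}\right)\ge1.00019\cdot2m(2m-2).$$

Since $s_a\ge-3$, (15) and (16) give $P\le\langle d(d-2)\rangle+3$. The variance of the degree is therefore at least

$$0.00019\cdot2m(2m-2)-3>(0.02\,m)^2\qquad(m\ge150).$$

This completes the proof of (D).

## 7 Summary

For large networks of mean degree $2m$, the star with $m$ centres is asymptotically optimal up to $\rho^*=m/S$, the point at which its centres saturate. There the largest degree of the optimum falls from about $S$ to a constant, and the load jumps from order one to order $S$. Regular tree-like expanders are asymptotically optimal at high traffic, and their critical rate $(2m-2)/S$ is the largest possible.

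For mean degree 6, 8 and 10, these are the only two phases, as the simulations of [1, 2] suggested. For even mean degree at least 300, an intermediate phase separates them. A network with a bounded-degree core beats both of the known topologies there.

Some questions remain open. For $m\ge6$ we have not identified the optimum in the window $m<x<\frac59(2m-1)$, so we do not know the smallest $m$ with a third phase. We have also not treated the point $x=m$, non-integer $m$, or the smooth transition conjectured in [2] for search with global knowledge.

## References

1. R. Guimerà, A. Díaz-Guilera, F. Vega-Redondo, A. Cabrales, A. Arenas: Optimal network topologies for local search with congestion. Phys. Rev. Lett. **89**, 248701 (2002)
2. A. Arenas, A. Cabrales, A. Díaz-Guilera, R. Guimerà, F. Vega-Redondo: Search and congestion in complex networks. arXiv:cond-mat/0301124 (2003)
3. A. Arenas, A. Cabrales, L. Danon, A. Díaz-Guilera, R. Guimerà, F. Vega-Redondo: Optimal information transmission in organizations: search and congestion. Rev. Econ. Design **14**, 75 (2010)
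4. B. Tadić, G. J. Rodgers, S. Thurner: Transport on complex networks: flow, jamming and optimization. arXiv:physics/0606166 (2006)
5. L. Donetti, F. Neri, M. A. Muñoz: Optimal network topologies: expanders, cages, Ramanujan graphs, entangled networks and all that. arXiv:cond-mat/0605565 (2006)
6. L. Rodero-Merino et al.: Performance of random walks in one-hop replication networks. arXiv:0908.0601 (2009)
7. J. R. Johnson, M. Walters: Optimal resistor networks. arXiv:2206.08095 (2022)
8. R. Lyons, Y. Peres: *Probability on Trees and Networks* (Cambridge University Press, 2016)
9. N. Alon, S. Hoory, N. Linial: The Moore bound for irregular graphs. Graphs Combin. **18**, 53 (2002)
10. S. Karlin, W. J. Studden: *Tchebycheff Systems* (Interscience, 1966)
11. A. Amit, N. Linial: Random lifts of graphs: edge expansion. Combin. Probab. Comput. **15**, 317 (2006)
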